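\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}

\title[Complexity of cutting sequences]{On the complexity of cutting sequences in periodic tilings and of billiards in tiling polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any periodic tiling of $\RR^d$ by convex polytopes, the number of cutting sequences of length $n$ is shown to be asymptotic to a constant multiple of $n^{3d-3}$. This gives the asymptotic complexity of the billiard in every polytope which tiles by reflection. The proof applies Ratner's theorem to products of spaces of affine lattices.
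\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the number of ways in which a straight line can pass through a periodic tiling of $\RR^d$, $d\geq2$. By a \emph{periodic tiling} we mean a locally finite, face to face tiling $\cT$ by compact convex polytopes which is invariant under a lattice $L$. Its faces of dimension $d-1$ and $d-2$ are called \emph{facets} and \emph{ridges}. A \emph{cutting sequence} of length $n$ is a list of $n$ facets crossed consecutively by an oriented segment which meets no ridge. We write $p_\cT(n)$ for the number of these up to translation by $L$. For the square tiling they are essentially the finite Sturmian words, which number $(1+o(1))n^3/\pi^2$ by a theorem of Lipatov \cite{Lip} and Mignosi \cite{Mig}. A proof which counts the cells of a line arrangement is given in \cite{BP}.

\subsection*{Billiards in polygons}
Label the facets of a convex polytope $P$ by distinct letters, and let $p_P(n)$ be the number of words of length $n$ read off by billiard trajectories in $P$. This is the \emph{complexity} of the billiard. Cassaigne, Hubert and Troubetzkoy \cite{CHT} showed that it has order $n^3$ for rational convex polygons. They proved that $p_P(n)/n^3$ converges for the square and for the triangles which tile by reflection with angles of the form $\pi/m$, and asked when the limit exists in general. Athreya, Hubert and Troubetzkoy \cite{AHT} recently established convergence for regular polygons and other lattice polygons. These results rest on counting saddle connections, a problem to which Ratner's theorem was applied in \cite{EMM}.

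\subsection*{Billiards in polytopes}
For a fixed direction, the complexity of the cube was computed in \cite{AMST, Bar}, and that of some right prisms was studied in \cite{Bed03}. When the direction varies, Bedaride \cite{Bed07} proved that the growth is subexponential in convex polyhedra, and Bedaride and Hubert \cite{BH} proved that it lies between two constant multiples of $n^{3d-3}$ for the $d$-dimensional cube. We know of no published asymptotic formula in dimension $d\ge3$. For a tetrahedron, we know of no published determination of even the order of growth.

\subsection*{Results}
We settle the question of convergence for all periodic tilings, in every dimension.

\begin{theorem}\label{thm:main}
Let $\cT$ be a periodic tiling of $\RR^d$, $d\ge2$. There is a constant $0<c_\cT<\infty$ such that
$$p_\cT(n)=(c_\cT+o(1))\,n^{3d-3}.$$
\end{theorem}

Say that $P$ \emph{tiles by reflection} if its images under the group generated by the reflections in its facets form a face to face tiling. Examples are the Coxeter polytopes, whose dihedral angles have the form $\pi/m$, and the Voronoi cells of root lattices, such as the rhombic dodecahedron and the regular $24$-cell.

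\begin{theorem}\label{thm:bill}
If a convex polytope $P\subset\RR^d$ tiles by reflection, then $p_P(n)=(c_P+o(1))n^{3d-3}$ with $0<c_P<\infty$. For a Coxeter polytope, $c_P$ is given by the explicit integral \eqref{eq:cP}.
\end{theorem}

\noindent\textbf{Remarks}:
\begin{enumerate}
\item In Theorem \ref{thm:main}, neither the vertices nor the directions of the faces need be rational with respect to $L$. The proof gives no error term.
\item The ridges of a given direction meet a generic plane in a finite union of cut-and-project sets. The use of the theorems of Ratner and Shah to describe such sets near a long segment is due to Marklof and Str\"ombergsson \cite{MS}. We need in addition that different ridge directions become independent.
\item The upper bound $O(n^{3d-3})$ comes from counting sign patterns, as in \cite{BH}. The lines sharing a cutting sequence form a region bounded by quadrics, and the main work is to show that few of these regions are very small.
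\end{enumerate}

The proof also describes the size of a typical region. The notation of the next statement is explained in Section 2: $\Omega$ is the space of lines crossing a given facet, and $R_n(\ell)$ consists of the lines having the same cutting sequence of length $n$ as $\ell$.

\begin{theorem}\label{thm:cell}
Let $\ell\in\Omega$ be random, with an absolutely continuous law. Then $n^{3d-3}|R_n(\ell)|$ converges in distribution to the volume of a random bounded convex polytope of dimension $2d-2$.
\end{theorem}

\section{Notation}
Put $D=2d-2$. We write $|\cdot|$ for Lebesgue measure and assume that $L$ has covolume one. Implied constants may depend on $\cT$ and on other fixed data, but not on $n$. For $v\in\RR^d$ let
$$\|v\|=\sum_{\text{facets }\Phi \bmod L}|\Phi+[0,1]v|.$$
If $v$ lies in no $L$-rational hyperplane, this is the rate at which a point moving with velocity $v$ crosses facets.

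Fix a facet $\Phi$ and a direction in which to cross it, and let $p_\Phi(n)$ count the cutting sequences which begin in this way. For $n\ge2$, $p_\cT(n)$ is the sum of the $p_\Phi(n)$ over $\Phi\bmod L$ and both directions. Identify $\RR^{d-1}$ with $\{0\}\times\RR^{d-1}$. After a volume preserving affine change of coordinates, $\Phi\subset\RR^{d-1}$ and the relevant lines are
$$t\mapsto x+tv,\qquad v=(1,u),\qquad \ell=(x,u)\in\Omega:=\Phi^\circ\times\RR^{d-1}.$$
Each cutting sequence is realized on an open subset of $\Omega$, its \emph{region}. Let $R_n(\ell)$ be the region containing $\ell$, and put $r_n(\ell)=n^{3d-3}|R_n(\ell)|$. For $\zeta=(A,B)\in\RR^{d-1}\times\RR^{d-1}=\RR^D$, set
$$\ell[\zeta]=(x+A/n,\;u+B/n^2).$$
Thus $r_n(\ell)$ is the volume of $\{\zeta:\ell[\zeta]\in R_n(\ell)\}$.

The \emph{class} of a ridge is the $(d-2)$-dimensional linear subspace $W$ parallel to it. There are finitely many classes. For each, fix a Lebesgue measure on $W$ and a vector $e_W\in\RR^{d-1}\setminus W$. Choose a point $o_F$ in each ridge $F$, compatibly with translation by $L$.

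\begin{definition}
The vector $u$ is \emph{admissible} if $v$ is parallel to no facet and lies in no hyperplane of the form $W+\RR e_W$ or $W+W'$. It is \emph{generic} if moreover $v$ lies in no $L$-rational hyperplane.
\end{definition}

For admissible $u$, let $\nu_W=\nu_W^u$ be the linear form which vanishes on $v$ and $W$ and equals $1$ on $e_W$. The restrictions of these forms to $\RR^{d-1}$ are pairwise non-proportional. For a ridge $F$ of class $W$, define $t_F,y_F\in\RR$ and $z_F\in W$, as functions of $\ell$, by
\begin{equation}\label{eq:coord}
x+t_Fv=o_F+z_F+y_Fe_W,
\end{equation}
and put $\tau_F=t_F/n$, $\eta_F=ny_F$. The line meets $F$ exactly when $y_F=0$ and $z_F\in F-o_F$. Replacing $\ell$ by $\ell[\zeta]$ adds $(A+\tau_FB)/n$ to the left side of \eqref{eq:coord}. Hence, with $u'=u+B/n^2$,
\begin{equation}\label{eq:move}
\eta_F(\ell[\zeta])=\eta_F(\ell)+\nu_W^{u'}\big(A+\tau_F(\ell)B\big).
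\end{equation}
At the same time $t_F$ and $z_F$ change by linear functions of $(A+\tau_FB)/n$, with coefficients bounded on compact sets of admissible $u'$.

Let $j$ be an $L$-orbit of ridges of class $W$, and put $E_j=F-o_F$ for $F\in j$. The set
$$\{(\tau_F,\eta_F,z_F):F\in j\}\subset\RR^2\times W$$
is an affine lattice, whose density $\theta_W(u)$ depends on neither $j$ nor $n$. Let $Y_W$ be the space of tuples $(\Lambda_j)$ of affine lattices in $\RR^2\times W$, indexed by the orbits of class $W$. We have just defined a point $\xi_{W,n}(\ell)\in Y_W$, and we put $\xi_n(\ell)=(\xi_{W,n}(\ell))_W$. The group $G=\SL(2,\RR)\ltimes\RR^2$ acts on $Y_W$ through the first two coordinates. It contains
$$a_n:(\tau,\eta)\mapsto(\tau/n,n\eta),\qquad s_b:(\tau,\eta)\mapsto(\tau,\eta+b\tau).$$
By \eqref{eq:coord},
\begin{equation}\label{eq:horo}
\xi_{W,n}(x,u+be_W)=a_ns_b\,\xi_{W,1}(x,u).
\end{equation}

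\begin{definition}
Let $u$ be admissible, let $\xi\in\prod_WY_W$, and put $T=1/\|v\|$. Let $\Pi_W$ be the set of $(\tau,\eta)$ such that $(\tau,\eta,z)\in\Lambda_j$ for some $j$ of class $W$ and some $z\in E_j$. The \emph{walls} of class $W$ are the hyperplanes
$$\{(A,B)\in\RR^D:\eta+\nu_W(A+\tau B)=0\},\qquad(\tau,\eta)\in\Pi_W,\quad0<\tau<T.$$
The walls of all classes form a locally finite arrangement. The components of its complement are the \emph{chambers}, and $Z$ denotes the chamber containing $0$.
\end{definition}

\begin{definition}\label{def:reg}
A pair $(\ell,\xi)$, with $\ell\in\Omega$ and $u$ generic, is \emph{regular} if:
\begin{enumerate}
\item[(a)] no point of any $\Lambda_j$ has $\tau\in\{0,T\}$, or $\eta=0$, or $z\in\partial E_j$;
\item[(b)] all chambers are bounded;
\item[(c)] whenever some distinct walls, at most two from each class, have a common point, their linear parts are linearly independent.
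\end{enumerate}
A sequence of lines $\ell_n$ is \emph{regular} if $(\ell_n,\xi_n(\ell_n))$ converges to a regular pair.
\end{definition}

Finally, $\cU$ denotes a finite union of closed cubes of admissible vectors, and $\Omega_0=\Phi^\circ\times\cU$. Unless we say otherwise, probabilities refer to a line $\ell$ chosen uniformly in $\Omega_0$.

\section{Preparatory Lemmata}
We use Ratner's orbit closure theorem \cite{Rat} together with a theorem of Shah \cite[Theorem 1.4]{Shah}, in the following form.

\begin{theorem}[Ratner, Shah]\label{thm:RS}
Let $\Gamma$ be a lattice in a connected Lie group $M$ containing $\SL(2,\RR)$, and let $\xi_0\in M/\Gamma$. The closure of $\SL(2,\RR)\xi_0$ is an orbit $H\xi_0$ of a closed connected subgroup $H$, and carries an $H$-invariant probability measure $\mu$ which is ergodic for $\SL(2,\RR)$. If $b\in\RR$ has an absolutely continuous law, then the law of $a_ns_b\xi_0$ tends to $\mu$.
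\end{theorem}

This applies to each point of $Y_W$, because the tuples with prescribed covolumes form a quotient of a power of $\SL(d,\RR)\ltimes\RR^d$ by a lattice. Let $\mu_{W,\ell}$ be the measure attached to $\xi_0=\xi_{W,1}(\ell)$. By the Howe--Moore theorem \cite{HM}, the flow $s_b$ is mixing for $\mu_{W,\ell}$.

\begin{lemma}\label{l:joint}
The pair $(\ell,\xi_n(\ell))$ converges in distribution to a pair $(\ell,\xi)$ in which, given $\ell$, the components $\xi_W$ are independent with laws $\mu_{W,\ell}$. For almost every $\ell$, these laws are $G$-invariant.
\end{lemma}
\begin{proof}
The measure $\mu_{W,\ell}$ is constant along each line $b\mapsto(x,u+be_W)$. By \eqref{eq:horo}, Theorem \ref{thm:RS} and Fubini's theorem, $(\ell,\xi_{W,n}(\ell))$ has the stated limit for each single $W$. So the joint laws are tight. Take a subsequential limit, and disintegrate it over $\ell$ into measures $\mu_\ell$ with marginals $\mu_{W,\ell}$.

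Fix $\zeta=(A,B)$. The laws of $\ell$ and $\ell[\zeta]$ differ by $o(1)$ in total variation. By \eqref{eq:move} and the sentence following it, $\xi_{W,n}(\ell[\zeta])$ is the image of $\xi_{W,n}(\ell)$ under an affine map which tends, uniformly in $\ell$, to
\begin{equation}\label{eq:action}
(\tau,\eta,z)\mapsto(\tau,\;\eta+\nu_W(A)+\nu_W(B)\tau,\;z).
\end{equation}
Hence almost every $\mu_\ell$ is invariant under the action \eqref{eq:action} of $\RR^D$ on all the factors simultaneously. In particular $\mu_{W,\ell}$ is invariant under translations of $\eta$. Together with $\SL(2,\RR)$, these generate $G$.

List the classes as $W_1,W_2,\dots$, and suppose that the first $m-1$ components are independent under $\mu_\ell$. Since the forms $\nu_W$ are pairwise non-proportional, there is a $B$ with $\nu_{W_m}(B)=0$ and $\nu_{W_i}(B)\ne0$ for $i<m$. The subgroup $\{0\}\times\RR B$ fixes the $m$th component. On the first $m-1$ components it acts as a product of mixing flows, and so ergodically. Conditioning on an event for the $m$th component therefore gives an invariant, absolutely continuous law for the first $m-1$, which must be the original law. Thus the first $m$ components are independent. By induction $\mu_\ell$ is the product measure.
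\end{proof}

From now on $(\ell,\xi)$ denotes this limit, and $\EE_\ell$ the expectation given $\ell$.

\begin{lemma}\label{l:int}
For almost every $\ell$ the following hold, for orbits $j,j'$ of class $W$, possibly equal.
\begin{enumerate}
\item The intensity measure of $\Lambda_j$ is $\theta_W$ times Lebesgue measure.
\item Let $f\ge0$ be continuous on $(\RR^2\times W)^2$. The expected sum of $f$ over the pairs in $\Lambda_j\times\Lambda_{j'}$ with distinct projections to $\RR^2$ is at least $\theta_W^2\int f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $u$ generic. At the point $\xi_0=\xi_{W,1}(\ell)$, no nonzero vector dual to the linear part of $\Lambda_j$ vanishes on $\RR^2\times\{0\}$. For each dual vector, this vanishing is an analytic condition on the connected group $H$. So the same statement holds almost everywhere on $H\xi_0$. Hence, almost surely, $\RR^2$ acts uniquely ergodically on the torus of translates of $\Lambda_j$. The law of $\Lambda_j$ is $\RR^2$-invariant, so given its linear part, $\Lambda_j$ is a uniformly distributed translate. This proves (1).

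Let $E,E'\subset W$ be boxes, and consider the pairs with $z\in E$, $z'\in E'$. Their projections have a $G$-invariant intensity measure on the set of pairs of distinct points of $\RR^2$, on which $G$ is transitive. This measure therefore gives each nonempty open set $m$ times its volume, for some $m\in[0,\infty]$. By unique ergodicity, the points with $z\in E$ have asymptotic density $\theta_W|E|$ over large squares, and similarly for $E'$. Fatou's lemma, applied to two large disjoint squares, gives $m\geq\theta_W^2|E||E'|$. This implies (2).
\end{proof}

\begin{lemma}\label{l:reg}
The pair $(\ell,\xi)$ is almost surely regular.
\end{lemma}
\begin{proof}
Property (a) follows from Lemma \ref{l:int}(1).

For (b), fix two disjoint closed intervals in $(0,T)$. By the ergodicity of $s_b$, the set $\Pi_W$ almost surely has points over each of them with $\eta$ arbitrarily large of either sign. Suppose a chamber contains a ray of direction $(A,B)$. Then $\tau\mapsto\nu_W(A+\tau B)$ takes a nonnegative and a nonpositive value on each interval. It thus has two zeros, and $\nu_W(A)=\nu_W(B)=0$ for every $W$. But the projection of a tile along $v$ is a bounded polytope whose facets are images of ridges, so the forms $\nu_W$ span the dual of $\RR^{d-1}$. Hence $A=B=0$.

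For (c), note that two distinct walls of one class which meet have different values of $\tau$. Consider a set of walls with dependent linear parts, at most two from each class, and with different values of $\tau$ within a class. The existence of a common point is a nontrivial linear condition on their coordinates $\eta$. Now replace $\eta$ by $\eta+\alpha_W+\beta_W\tau$ in the class $W$. These substitutions move the coordinates $\eta$ of the chosen walls freely, so the condition holds only for a null set of parameters $(\alpha_W,\beta_W)_W$. There are countably many sets of walls, and the substitutions preserve the law of $\xi$ by Lemma \ref{l:joint}. Fubini's theorem gives (c).
\end{proof}

Within one class, many walls can pass through a common point. The next lemma will show that these coincidences are already exact for finite $n$. For a compact set $K\subset\RR^2\times W$ and $(\Lambda_j)\in Y_W$, project the points of $K\cap\bigcup_j\Lambda_j$ to $\RR^2$. Let $\delta_K$ be the least positive number among $1$, the distances between these projections, and the areas of the triangles which they form.

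\begin{lemma}\label{l:exact}
We have $\lim_{\epsilon\to0}\limsup_n\operatorname{Prob}\big(\delta_K(\xi_{W,n}(\ell))<\epsilon\big)=0$.
\end{lemma}
\begin{proof}
Work on an orbit $H\xi_0$ as in Theorem \ref{thm:RS}, and label the points of $h\xi_0$ by those of $\xi_0$. Each squared distance and each signed area is an analytic function of $h\in H$, so it vanishes identically or almost nowhere. Locally in $h$, only finitely many points can enter $K$. Hence $\delta_K$ is bounded below near almost every point of $H\xi_0$. The measure of the closure of $\{\delta_K<\epsilon\}\cap H\xi_0$ therefore tends to $0$ with $\epsilon$. By Theorem \ref{thm:RS} and \eqref{eq:horo}, the claim holds on each line $b\mapsto(x,u+be_W)$. Integrating over these lines completes the proof.
\end{proof}

We now relate walls to cutting sequences.

\begin{lemma}\label{l:local}
Let $\ell_n$ be a regular sequence with limit $(\ell,\xi)$, and let $K\subset\RR^D$ be compact. Let $q$ run over the finitely many points of the $\Lambda_j$ which give walls meeting $K$, and let $F_{q,n}$ be the ridge whose coordinates at $\ell_n$ tend to $q$. For large $n$, the cutting sequence of length $n$ of $\ell_n[\zeta]$ is defined and locally constant on
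$$\{\zeta\in K:\eta_{F_{q,n}}(\ell_n[\zeta])\neq0\text{ for all }q\}.$$
Its last crossing occurs at time $(T+o(1))n$.
\end{lemma}
\begin{proof}
The directions of the lines $\ell_n[\zeta]$ tend uniformly to the generic direction $v$. By unique ergodicity, their long segments equidistribute modulo $L$. So for each $s>0$ they meet $(s\|v\|+o(1))n$ facets during the time $[0,sn]$, and the $n$th facet is met at time $(T+o(1))n$.

It remains to show that up to this time they can meet no ridge other than the $F_{q,n}$. Suppose that $\ell_n[\zeta_n]$ meets another ridge $F_n$ for infinitely many $n$. By \eqref{eq:move}, the coordinates of $F_n$ at $\ell_n$ are bounded. Along a subsequence they converge to a point $(\tau,\eta,z)\in\Lambda_j$ with $0\le\tau\le T$ and $z\in E_j$, whose hyperplane meets $K$. By regularity this is one of the points $q$. Then $F_n=F_{q,n}$ for large $n$ in the subsequence, a contradiction.
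\end{proof}

\begin{lemma}\label{l:sign}
\begin{enumerate}
\item Let $\Phi'$ be a facet, and let $u$ vary in a connected set of admissible vectors. Then $\ell$ meets the relative interior of $\Phi'$ if and only if, for each ridge $F$ of $\Phi'$, the number $y_F(\ell)$ has a certain fixed sign.
\item Let $S$ be a Jordan measurable subset of the unit sphere. The number of regions containing a line with direction in $S$ is at most $(C|S|+o(1))n^{3d-3}$, where $C$ does not depend on $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ have class $W$, and let $e'$ point from $F$ into $\Phi'$. The line meets the hyperplane of $\Phi'$ at a point of $o_F+W+se'$, and $y_F=s\nu_W^u(e')$. The factor $\nu_W^u(e')$ does not vanish for admissible $u$. This proves (1).

For (2), cover $S$ by $(C'|S|+o(1))n^{d-1}$ caps of radius $1/n$. The first $n$ crossings occur within distance $O(n)$ of $\Phi$, so only $O(n)$ facets are available to the lines from one cap. A line crosses the boundary of a tile at most twice, so the set of crossed facets determines the cutting sequence. As in (1), this set is determined by the signs of the components of $v$ normal to the facets and of the determinants $\det(v,x-o_F,w_1,\dots,w_{d-2})$, where the $w_i$ form a basis of the class of $F$. In an affine chart for the cap, these are $O(n)$ polynomials of degree at most $2$ in $D$ variables. Regions are open, so we may assume that none of them vanishes. By Warren's theorem \cite{War}, they have $O(n^D)$ sign patterns.
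\end{proof}

Given orbits $j_1,\dots,j_D$ of classes $W_1,\dots,W_D$, let $\Delta(u,\tau_1,\dots,\tau_D)$ be the determinant of the $D$ linear forms $(A,B)\mapsto\nu^u_{W_i}(A+\tau_iB)$. It is a rational function. By \eqref{eq:move}, for $F_i\in j_i$ its value at $\tau_i=\tau_{F_i}$ is the Jacobian of $(y_{F_1},\dots,y_{F_D})$ in the variables $(x,nu)$.

\begin{lemma}\label{l:UI}
Let $\varphi\ge0$ be a smooth function of $u$ and $(\tau_i,z_i)_{i\le D}$, with compact support on which $u$ is admissible and $\Delta\ne0$. Let $C>0$. Then the functions
$$N_n(\ell)=\sum_{\substack{F_i\in j_i,\ |\eta_{F_i}|\le C\\ (1\le i\le D)}}\varphi\big(u,(\tau_{F_i},z_{F_i})_i\big)$$
are uniformly integrable on $\Omega_0$.
\end{lemma}
\begin{proof}
Put $I(u)=\prod_i\theta_{W_i}(u)\int\varphi\,d\tau\,dz$. By Lemmas \ref{l:joint} and \ref{l:int}(1), $N_n$ converges in distribution to the corresponding sum $N$ over the points of $\xi$. Where $\Delta\ne0$, a class occurs at most twice, and then with different values of $\tau$. So independence and Lemma \ref{l:int} give $\EE_\ell N\ge(2C)^DI(u)$. For nonnegative variables, convergence in distribution together with convergence of the means to the finite mean of the limit implies uniform integrability. In view of Fatou's lemma, it suffices to prove that
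\begin{equation}\label{eq:mean}
\int\chi N_n\,d\ell\longrightarrow(2C)^D\int\chi I\,d\ell
\end{equation}
for every smooth compactly supported $\chi\geq0$ on $\RR^{d-1}\times\RR^{d-1}$.

For $\mathbf y\in[-1,1]^D$, let $g_n(\mathbf y)$ be $n^{-(3d-3)}$ times the sum of $\chi\varphi/|\Delta|$ over all tuples $(F_i)$ and all lines $\ell$ with $(y_{F_i}(\ell))_i=\mathbf y$. This sum has $O(n^{3d-3})$ terms. Indeed, $u$ lies in one of $O(n^{d-1})$ cubes of side $1/n$, each cube allows $O(n)$ choices for each $F_i$, and each tuple gives $O(1)$ nondegenerate solutions by B\'ezout's theorem. On the support of $\chi\varphi$, the quantities $x,u,\tau_{F_i},z_{F_i}$ have bounded derivatives in $(x,nu)$, and the Jacobian matrix of $(y_{F_i})_i$ has a bounded inverse. So each term is locally a smooth function of $\mathbf y$ with bounded gradient. Consequently $g_n$ is Lipschitz, uniformly in $n$.

For $0<\epsilon\le1$, a change of variables gives
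\begin{equation}\label{eq:scale}
\frac1{(2\epsilon n)^D}\int\chi\sum_{|y_{F_i}|\le\epsilon}\varphi\;d\ell
=\frac1{(2\epsilon)^D}\int_{[-\epsilon,\epsilon]^D}g_n=g_n(0)+O(\epsilon).
\end{equation}
First keep $\epsilon$ fixed. For generic $u$, the equidistribution of $\ell$ modulo $L$ shows that the measures
$$\frac1n\sum_{F\in j_i,\ |y_F|\le\epsilon}\delta_{(\tau_F,z_F)}$$
converge vaguely to $2\epsilon\,\theta_{W_i}\,d\tau\,dz$. They are locally bounded, uniformly in $\ell$ and $n$. So the left side of \eqref{eq:scale} tends to $\int\chi I$. Letting $\epsilon\to0$, we find that $g_n(0)\to\int\chi I$. Now take $\epsilon=C/n$ in \eqref{eq:scale} to obtain \eqref{eq:mean}.
\end{proof}

\section{Proof of Theorem \ref{thm:cell}}

\begin{lemma}\label{l:vol}
If $\ell_n$ is a regular sequence, then $r_n(\ell_n)\to|Z|$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:local}, if $K\subset Z$ is compact, convex and contains $0$, then $\ell_n[K]\subset R_n(\ell_n)$ for large $n$. Hence $\liminf r_n(\ell_n)\ge|Z|$.

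Conversely, let $q=(\tau,\eta,z)$ give one of the finitely many walls bounding $Z$. Let $W$ be its class and $\sigma$ the sign of $\eta$. The line $\ell_n$ passes within $O(1/n)$ of a point of $F_{q,n}$ which stays away from the boundary of that ridge. Near this point, the tiling is the product of $W$ with a planar fan whose angles are less than $\pi$. Therefore $\ell_n$ crosses a facet containing $F_{q,n}$, at time $(\tau+o(1))n$. Since $0<\tau<T$, this facet belongs to its cutting sequence.

Suppose that $\ell_n[\zeta]\in R_n(\ell_n)$. The two lines cross the same first and last facets, which are at distance $\gg n$ from each other. So their directions differ by $O(1/n)$. By Lemma \ref{l:sign}(1), $\eta_{F_{q,n}}(\ell_n[\zeta])$ has sign $\sigma$. Now \eqref{eq:move} gives
$$\sigma\big(\eta+\nu_W(A+\tau B)\big)\ge-o(1)(1+|\zeta|),$$
uniformly in $\zeta$. These inequalities, with right side $0$, define the closure of the bounded polytope $Z$. Hence $\zeta$ lies within $o(1)$ of $Z$, and $\limsup r_n(\ell_n)\le|Z|$.
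\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
By Skorokhod's representation theorem and Lemmas \ref{l:joint}, \ref{l:reg} and \ref{l:vol},
\begin{equation}\label{eq:law}
(\ell,r_n(\ell))\longrightarrow(\ell,|Z|)\quad\text{in distribution}
\end{equation}
for $\ell$ uniform in $\Omega_0$. The sets $\Omega_0$ exhaust $\Omega$ up to a null set, and any density can be approximated in $L^1$ by continuous ones. So the same holds for every absolutely continuous law.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Let $m_n(\ell)$ be the least value of $r_n(\ell[\zeta])$ over those $|\zeta|\le1$ for which it is defined. We first show that a typical line has no very small region nearby.

\begin{lemma}\label{l:small}
We have $\lim_{\epsilon\to0}\limsup_n\operatorname{Prob}(m_n(\ell)<\epsilon)=0$.
\end{lemma}
\begin{proof}
For each class, choose a compact set $K\subset\RR^2\times W$ whose interior contains all points which, for some $u\in\cU$, can give a wall meeting the unit ball. We may pass to a subsequence and apply Skorokhod's theorem, using Lemmas \ref{l:joint}, \ref{l:reg} and \ref{l:exact}. It is then enough to show that $\liminf m_n(\ell_n)>0$ for each regular sequence along which the numbers $\delta_K(\xi_{W,n}(\ell_n))$ are bounded below.

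Suppose instead that $r_n(\ell_n[\zeta_n])\to0$ along a subsequence, where $\zeta_n\to\zeta$ and $|\zeta|\le1$. Let $q=(\tau_q,\eta_q,z_q)$ run over the points giving walls through $\zeta$, and put $f_{q,n}(\cdot)=\eta_{F_{q,n}}(\ell_n[\,\cdot\,])$. Regions are open, so we may assume that each $f_{q,n}(\zeta_n)$ is nonzero, with a sign $\sigma_q$ independent of $n$.

Fix a class $W$. Its points $(\tau_q,\eta_q)$ lie on a non-vertical line. By the lower bound on $\delta_K$, for large $n$ the approximating points of $\xi_{W,n}(\ell_n)$ also project to collinear points, and those with the same limiting projection have the same projection. By \eqref{eq:move}, $f_{q,n}(\zeta_n)$ is the value of a single affine function at these projections. So $\sigma_q$ depends only on $\tau_q$, and changes at most once as $\tau_q$ increases. There are therefore $\alpha_W,\beta_W$ with $\sigma_q(\alpha_W+\beta_W\tau_q)>0$ for every $q$ of class $W$.

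In each class select two distinct walls through $\zeta$, or all of them if there are fewer. By property (c), there is a $\zeta^*=(A,B)$ with
$$\nu_W(A+\tau_qB)=\alpha_W+\beta_W\tau_q$$
for the selected walls. Both sides are affine in $\tau_q$, so this holds for all $q$.

By \eqref{eq:move}, the differential of $f_{q,n}$ converges locally uniformly to the linear part of the wall of $q$. Hence, for a small fixed $\rho>0$ and large $n$, every $\sigma_qf_{q,n}$ is increasing along the segments which make up the cone
$$\{\zeta_n+s\zeta':0\le s\le\rho,\ |\zeta'-\zeta^*|\le\rho\}.$$
In particular no $f_{q,n}$ vanishes on this cone. If $\rho$ is small enough, the cone lies in a closed ball about $\zeta$ which meets no other wall. By Lemma \ref{l:local}, the cutting sequence is constant on it. Its volume is positive and independent of $n$, a contradiction.
\end{proof}

The next lemma converts this statement about measure into one about the number of regions.

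\begin{lemma}\label{l:few}
Let $S_n(\epsilon)$ be the number of regions contained in $\Omega_0$ of volume less than $\epsilon n^{-(3d-3)}$. Then $\lim_{\epsilon\to0}\limsup_nS_n(\epsilon)/n^{3d-3}=0$.
\end{lemma}
\begin{proof}
Cover $\cU$ by $O(n^{d-1})$ closed cubes $Q\subset\cU$ of side $1/n$. For each $Q$, let $\cF_Q$ consist of the ridges of all facets which some line of $\Phi\times Q$ meets within distance $C_1n$ of $\Phi$, where $C_1$ exceeds the diameter of every tile. On $\Phi\times Q$, the quantities $\tau_F,y_F,z_F$ are bounded for $F\in\cF_Q$, and $\tau_F$ varies by $O(1/n)$. There are $O(n)$ ridges in $\cF_Q$, and only $O(1)$ of them have $\tau_F$ in a given interval of length $1/n$. By Lemma \ref{l:sign}(1), the signs of the $y_F$, $F\in\cF_Q$, determine the cutting sequence.

For each region counted by $S_n(\epsilon)$, choose a cube $Q$ and a line of the region in $\Phi\times Q$ at which no $y_F$ vanishes. Let $\sigma=(\sigma_F)$ be its vector of signs. We now perturb the inequalities, as in \cite{War}. For each $Q$, choose numbers $0<\gamma_F<1/n$ so small that all the sets
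$$K_\sigma=\{\ell\in\Phi\times Q:\sigma_Fy_F(\ell)\ge\gamma_F\text{ for all }F\in\cF_Q\}$$
for the chosen $\sigma$ are nonempty. They are disjoint, and each lies in its region. For $\mathcal I\subset\cF_Q$, put
$$V_{\mathcal I,\sigma}=\{\ell\in\Phi\times Q:\sigma_Fy_F(\ell)=\gamma_F\text{ for all }F\in\mathcal I\}.$$
By Sard's theorem we can choose the $\gamma_F$ so that the differentials $dy_F$, $F\in\mathcal I$, are independent at every point of every $V_{\mathcal I,\sigma}$.

Given $\sigma$, take $\mathcal I$ maximal such that $V_{\mathcal I,\sigma}$ meets $K_\sigma$, say at $\ell^*$. Then $\#\mathcal I\le D$. The connected component of $\ell^*$ in $V_{\mathcal I,\sigma}$ lies in $K_\sigma$, since a path leaving $K_\sigma$ would produce a further equality. The set $V_{\mathcal I,\sigma}$ is defined by a bounded number of polynomial conditions of degree at most $2$, so it has $O(1)$ components \cite{Mil}. It depends only on the signs $\sigma_F$ with $F\in\mathcal I$. Hence each pair $(Q,\mathcal I)$ arises from $O(1)$ regions. Fix $\delta>0$ and distinguish three cases.

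\medskip
\noindent Case 1: $\#\mathcal I<D$. This accounts for $O(n^{d-1}n^{D-1})=o(n^{3d-3})$ regions.

\medskip
\noindent Case 2: $\#\mathcal I=D$ and $|\Delta|<\delta$ at $\ell^*$. The differentials are independent at $\ell^*$, so the rational function $\Delta$ is not identically zero. Only finitely many functions $\Delta$ occur. Each cube of side $1/n$ in the space of $(u,\tau_1,\dots,\tau_D)$ receives $O(1)$ pairs $(Q,\mathcal I)$. So, for large $n$, the number of regions in this case is $O(n^{3d-3})$ times the measure of the sets $\{|\Delta|\le2\delta\}$ within a fixed compact set. This measure tends to $0$ with $\delta$.

\medskip
\noindent Case 3: $\#\mathcal I=D$ and $|\Delta|\ge\delta$ at $\ell^*$. The lines $\ell^*[\zeta]\in\Omega_0$ with $|\zeta|\le1$ form a set of measure $\gg n^{-(3d-3)}$. At each of them $m_n<\epsilon$, the coordinates $\tau_F,\eta_F,z_F$ are bounded for $F\in\mathcal I$, and $|\Delta|\ge\delta/2$ when $n$ is large. So the number of regions in this case is
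$$O\Big(n^{3d-3}\int_{\Omega_0\cap\{m_n<\epsilon\}}N_n'\,d\ell\Big),$$
where $N'_n$ is a finite sum of functions as in Lemma \ref{l:UI}, depending on $\delta$ but not on $\epsilon$. By Lemmas \ref{l:UI} and \ref{l:small}, the upper limit of the integral tends to $0$ with $\epsilon$.

\medskip
The lemma follows on letting $n\to\infty$, then $\epsilon\to0$, and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $p_\Phi(n)/n^{3d-3}$ tends to
\begin{equation}\label{eq:cPhi}
c_\Phi=\int_\Omega\EE_\ell\big(1/|Z|\big)\,d\ell,
\end{equation}
which is positive because $Z$ is bounded. Each region contributes at most $n^{-(3d-3)}$ to $\int_{\Omega_0}d\ell/r_n(\ell)$. By \eqref{eq:law} and Fatou's lemma, on letting $\Omega_0$ exhaust $\Omega$, we get $\liminf p_\Phi(n)/n^{3d-3}\ge c_\Phi$. In particular $c_\Phi<\infty$, by Lemma \ref{l:sign}(2).

Now let $\gamma>0$. By Lemma \ref{l:sign}(2), we can choose $\cU$ so that for large $n$ at most $\gamma n^{3d-3}$ regions fail to lie in $\Omega_0$. By Lemma \ref{l:few}, we can then choose $\epsilon$ with $S_n(\epsilon)\le\gamma n^{3d-3}$ for large $n$. The number of remaining regions is at most
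$$n^{3d-3}\int_{\Omega_0}\min\Big(\frac1{r_n(\ell)},\frac1\epsilon\Big)\,d\ell\le(c_\Phi+o(1))n^{3d-3},$$
again by \eqref{eq:law}. Hence $\limsup p_\Phi(n)/n^{3d-3}\le c_\Phi+2\gamma$. Summing over $\Phi\bmod L$ and the two directions of crossing proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:bill}}
Suppose that $P$ tiles by reflection. The resulting tiling $\cT$ is periodic by Bieberbach's theorem. Let $\iota_i$ be the reflection in the facet $\Phi_i$ of $P$. Unfolding sends a billiard word $i_1\cdots i_n$ to the list of facets $\iota_{i_1}\cdots\iota_{i_{k-1}}\Phi_{i_k}$, $1\le k\le n$. This is a bijection onto the cutting sequences which begin by leaving $P$. The symmetries of $\cT$ are transitive on tiles, and there are $1/|P|$ tiles modulo $L$. So $p_P(n)=|P|\,p_\cT(n)$ for $n\ge2$, and the first assertion follows from Theorem \ref{thm:main}.

\subsection*{The constant for a Coxeter polytope}
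Here $\cT$ is cut out by the mirrors of an affine Weyl group. The ridges of class $W$ fill out parallel flats. These project to the set $S_W$ of vertices of a planar mirror arrangement in $\RR^d/W$, of type $A_1\times A_1$, $A_2$, $B_2$ or $G_2$. Let $\omega_W$ be an area form on $\RR^d/W$ for which $S_W$ has density one. Put
$$\kappa_W=\frac{19}{3\pi^2}\ \text{ in type }G_2,\qquad\kappa_W=\frac6{\pi^2}\ \text{ otherwise}.$$
For a tuple $\mathbf W=(W_1,\dots,W_D)$ of classes, let $\kappa(\mathbf W)$ be the product of the $\kappa_W$ over the classes which occur twice. Let $\Delta_{\mathbf W}(v,\tau)$ be the determinant of the forms $(A,B)\mapsto\omega_{W_i}(v,A+\tau_iB)$ on $(\RR^d/\RR v)^2$, where $\RR^d/\RR v$ has the volume form $\det(v,\cdot,\dots,\cdot)$. Set
$$J(v)=\frac1{D!}\sum_{\mathbf W}\kappa(\mathbf W)\int_{[0,1]^D}|\Delta_{\mathbf W}(v,\tau)|\,d\tau.$$
This function is homogeneous of degree $2d-4$. We claim that
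\begin{equation}\label{eq:cP}
c_P=\frac{|P|}{(3d-5)!}\int_{\RR^d}J(v)e^{-\|v\|}\,dv.
\end{equation}

Call two distinct points of $\Pi_W$ \emph{adjacent} if no point of $\Pi_W$ lies on the open segment between them. Put $\rho_W=|\omega_W(v,e_W)|$, so that $\rho_W\nu_W=\pm\omega_W(v,\cdot)$.

\begin{lemma}\label{l:kappa}
The set $\Pi_W$ has intensity $\rho_W$, and its ordered adjacent pairs have intensity $\kappa_W\rho_W^2$ in $\RR^2\times\RR^2$.
\end{lemma}
\begin{proof}
For $\xi_n(\ell)$, the set $\Pi_W$ is an affine image of $S_W$ of density $\rho_W$. By Mahler's criterion the same is true in the limit, and the law of the limit is $G$-invariant. In the first three types $S_W$ is an affine lattice. Two points are then adjacent when their difference is primitive, and Siegel's mean value theorem \cite{Sie} gives the factor $6/\pi^2$.

In type $G_2$, the set $S_W$ consists of six cosets of a hexagonal lattice $M$. They are $M$ itself, the three cosets of order two, and two opposite cosets $\pm g$ of order three. It has index six, in the sense of density, in $\frac16M$. For $s\in S_W$ and a primitive vector $w\in\frac16M$, let $k(s,w)$ be the least $k\ge1$ with $s+kw\in S_W$. The adjacent pairs are exactly the pairs $(s,s+k(s,w)w)$. The $24$ primitive residue classes of $w$ modulo $M$ have equal weight in Siegel's formula. So the required factor is $6/\pi^2$ times the sum, over the six cosets $s$, of the mean of $k(s,w)^{-2}$. Working in $\frac16M/M\cong(\ZZ/2)^2\times(\ZZ/3)^2$, we find the following laws for $k$:
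\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$s$ & values of $k$ & probabilities & mean of $k^{-2}$\\
\hline
$0$ & $2,\ 3$ & $1/4,\ 3/4$ & $7/48$\\
order two & $1,\ 3$ & $1/12,\ 11/12$ & $5/27$\\
$\pm g$ & $1,\ 2,\ 6$ & $1/8,\ 1/8,\ 3/4$ & $17/96$\\
\hline
\end{tabular}
\end{center}
The sum is $\frac7{48}+3\cdot\frac5{27}+2\cdot\frac{17}{96}=\frac{19}{18}$, which gives $19/(3\pi^2)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:cP}]
We count chambers by their vertices, as one does for Poisson hyperplanes \cite[Chapter 10]{SW}. Given $\ell$, the arrangement of walls is stationary in $\RR^D$ and has bounded chambers. So $\EE_\ell(1/|Z|)$ is the expected number of chambers whose lowest vertex, for a generic linear height, lies in a unit cube.

Suppose that $m_W$ walls of class $W$ pass through a vertex. By property (c), the arrangement near this vertex is a product of one factor for each class present. The factor is a point on a line if $m_W=1$, and consists of $m_W$ concurrent lines in a plane if $m_W\ge2$. The vertex is therefore the lowest point of $\prod_{m_W\ge2}(m_W-1)$ chambers. This is also the number of ways to choose an adjacent pair in each class with $m_W\geq 2$. Thus we may count instead the sets of $D$ walls with independent linear parts, meeting in the unit cube, in which any two walls of one class are adjacent.

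For fixed $\tau_1,\dots,\tau_D$, the set of $(\eta_1,\dots,\eta_D)$ for which the walls meet in the unit cube has measure $|\Delta|$. By independence and Lemma \ref{l:kappa},
$$\EE_\ell(1/|Z|)=\frac1{D!}\sum_{\mathbf W}\kappa(\mathbf W)\int_{[0,T]^D}|\Delta_{\mathbf W}(v,\tau)|\,d\tau=\frac{J(v)}{\|v\|^{3d-3}},$$
since $\Delta_{\mathbf W}$ is homogeneous of degree $d-1$ in $\tau$. Insert this in \eqref{eq:cPhi}. Writing a vector with positive first coordinate as $s(1,u)$ and integrating over $s>0$, we obtain
$$c_\Phi=\frac1{(3d-5)!}\int_{v_1>0}\frac{|\Phi+[0,1]v|}{\|v\|}\,J(v)e^{-\|v\|}\,dv.$$
Summing over $\Phi\bmod L$ and the two directions of crossing, and multiplying by $|P|$, gives \eqref{eq:cP}.
\end{proof}

For $d=2$, formula \eqref{eq:cP} gives $4/\pi^2$ for the square and $3/(4\pi^2)$ for the equilateral triangle, in agreement with \cite{CHT}.

\end{document}
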